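\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\nm}[2]{\|#1\|_{#2}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tg}{\mathbf{t}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\allowdisplaybreaks

\title{Blow-up of kinetic energy for the two-dimensional\\ Keller-Segel-Euler system of consumption type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Keller-Segel-Euler system of consumption type in $\R^2$ when the oxygen concentration is not small. We first prove that a smooth solution of finite mass can become singular only if its kinetic energy becomes unbounded. We then show that this happens under arbitrarily small forcing. Take any positive Schwartz cell density and any Schwartz oxygen profile whose maximum exceeds an absolute constant. Then there are a smooth initial velocity and a force, arbitrarily small in $L^1_tL^2_x$, for which the kinetic energy and the cell density blow up in finite time. No such force can do this if the oxygen is small or the fluid is viscous. The main ingredient is a flow that traps bacteria at an oxygen front and converts their swimming into kinetic energy.
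\end{abstract}

\section{Introduction}
Aerobic bacteria swim toward oxygen, consume it, and stir the surrounding water by their weight. Tuval et al.\ \cite{Tu} modeled this by coupling a Keller-Segel system with the Navier-Stokes equations. We consider the inviscid version in $\R^2$:
\begin{equation}\label{KSE}\tag{KS-E}
\left\{\begin{aligned}
&\partial_t\rho+u\cdot\nabla\rho=\Delta\rho-\nabla\cdot(\rho\nabla c),\\
&\partial_tc+u\cdot\nabla c=\Delta c-\rho c,\\
&\partial_tu+u\cdot\nabla u+\nabla p=\rho\nabla\phi+f,\qquad\nabla\cdot u=0.
\end{aligned}\right.
\end{equation}
The unknowns are the cell density $\rho$, the oxygen concentration $c$, the velocity $u$ and the pressure $p$. The potential $\phi(x)$ has bounded derivatives of every positive order, and $f$ is an external force. We write (KS) for the first two equations with a given divergence-free drift $u$. A solution is called \emph{smooth} if $\rho,c\ge0$ belong to $C_tL^1$ and $\rho,c,u,f\in C^\infty_tH^k$ for all $k$.

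\subsection{Previous works}
\textbf{Viscous case.} Planar solutions with large data are global. Winkler \cite{Wi} proved this in convex domains, and Ahn, Kang and Lee \cite{AKL} recently did so in $\R^2$ and in bounded domains with no structural condition on the sensitivity or the consumption rate. See \cite{CKL} for small oxygen, and \cite{SWY} for large data with the Stokes equations in $\R^3$.

\medskip\noindent\textbf{Inviscid case.} When $c\equiv0$ and gravity is constant, \eqref{KSE} is a partially viscous Boussinesq system, which is globally well-posed \cite{Ch}. Starting from this fact, Na \cite{Na} proved that \eqref{KSE} with $f=0$ is locally well-posed, and globally well-posed if $\nm{c_0}{L^\infty}$ is small. His aim was to show that viscosity is not decisive for global regularity. Hou \cite{Ho} treated small oxygen in bounded domains and proved the continuation criterion $\rho\in L^q_tL^p_x$ with $2/p+2/q\le1$, $p>2$. Other global results use smallness \cite{CK} or a damping term \cite{Co}. Singularities are known when neither $\rho$ nor $c$ diffuses \cite{JK}.

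\medskip\noindent\textbf{Euler flows with small forces.} Shnirelman \cite{Sh} showed that arbitrarily small forces, measured in the energy class, can change a planar ideal flow substantially over long times. Such forces hardly change its energy.

\subsection{Main results and Discussion}
Our first result, proved in Section \ref{s2}, reduces global regularity for arbitrary data to a bound on the kinetic energy.

\begin{theorem}[Blow-up criterion]\label{t1}
Let $(\rho,c,u)$ be a smooth solution of \eqref{KSE} with $f=0$ and maximal existence time $T<\infty$. Then $\limsup_{t\uparrow T}\nm{u(t)}{L^2}=\infty$. In particular, $\rho\notin L^1(0,T;L^2)$.
\end{theorem}

One might expect the energy to be the easiest quantity to bound. Our main result, proved in Section \ref{s3}, shows that it can become infinite.

\begin{theorem}[Finite-time blow-up]\label{t2}
There is an absolute constant $M_0$ with the following property. Let $\phi=-gx_2$ with $g>0$, and let $\rho_0>0$ and $c_0\ge0$ be Schwartz functions with $\nm{c_0}{L^\infty}>M_0$. For every $\varepsilon>0$ there are $T\in(0,\varepsilon)$, a divergence-free $u_0\in C_c^\infty$, a force $f$, and a smooth solution of \eqref{KSE} on $[0,T)$ with data $(\rho_0,c_0,u_0)$, such that
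\[
\int_0^T\nm{f}{L^2}\,dt<\varepsilon,\qquad\lim_{t\uparrow T}\nm{u(t)}{L^2}=\infty,\qquad\int_0^T\nm{\rho}{L^2}\,dt=\infty .
\]
\end{theorem}

The energy comes from the bacteria. Indeed,
\begin{equation}\label{en}
\tfrac{d}{dt}\nm{u}{L^2}\le\nm{\nabla\phi}{L^\infty}\nm{\rho}{L^2}+\nm{f}{L^2},
\end{equation}
so the force contributes at most $\varepsilon$ to $\nm{u}{L^2}$. Both large oxygen and the absence of viscosity are necessary.
\begin{itemize}
\item If $\nm{c_0}{L^\infty}$ is small, then $\nm{\rho(t)}{L^2}\le C\nm{\rho_0}{L^2}$ for every drift \cite[Section 3]{Na}. By \eqref{en}, the energy stays finite for every $f\in L^1_tL^2_x$.
\item If the fluid is viscous, the Stokes response to $\rho\nabla\phi+f\in L^\infty_tL^1_x+L^1_tL^2_x$ lies in $L^\infty_tL^2_x\cap L^4_{t,x}$ on bounded time intervals. Subtracting it from $u$ bounds the energy, as in \cite[Lemma 3.1]{AKL}. Proposition \ref{p1} then bounds $\nm{\rho}{L^2}$.
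\end{itemize}
Thus, for forces in the energy class, viscosity does decide whether blow-up can occur. We stress that our force is smooth before $T$ but is controlled only in $L^1_tL^2_x$ up to $T$. We do not settle whether blow-up occurs when $f=0$. The two theorems show that global regularity in that case is equivalent to an energy bound, and that such a bound cannot be stable under small forces in the energy class.

The mechanism is as follows. Oxygen-rich and oxygen-poor fluid are drawn from above and below toward a thin front and expelled along it. The bacteria gather just above the front. There we place a weak counterflow, which carries them to the center, much as in a counter-current separation column. Once trapped, they swim upward against a descending current, and their weight does work on the fluid. When the oxygen is large, this work far exceeds the energy of the trap. We then realize the trap as the mean of a nearly unforced Euler flow, store the gain in a distant vortex, and repeat.

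Several tools are borrowed. Section \ref{s2} adapts the Liouville argument of \cite{AKL} to a drift of critical size. The waves in Section \ref{ss2} are those of convex integration \cite{DS,Is}. The use of fast dipoles to cancel a stress on time average comes from \cite{BCK}, the temporal corrector from \cite{CL}, and the correction of strained vortex cores is classical (see \cite{Ga}).

\subsection*{Notation}
The letters $C$ and $\kappa$ denote large and small positive constants whose values may vary. Auxiliary symbols are local to each proof. We write $D_t=\partial_t+u\cdot\nabla$, $a^\perp=(-a_2,a_1)$, $\langle a\rangle=(1+|a|^2)^{1/2}$ and $Q_r(x,t)=B_r(x)\times(t-r^2,t]$. With $\PP$ the Leray projection, we put $\mathcal E[u]=\PP(\partial_tu+u\cdot\nabla u)$.

\section{Blow-up criterion}\label{s2}
Throughout the paper $\int\rho\le m$ and $0\le c\le M$. These bounds are preserved by (KS). They and $\nm{u}{L^2}$ are invariant under the scaling $(\rho,c,u)\mapsto(a^2\rho,c,au)(ax,a^2t)$.

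\begin{proposition}\label{p1}
Let $(\rho,c)$ solve (KS) on $[0,T]$, where $\rho\ge0$, $c$ and $u$ are bounded together with all their derivatives. If $\sup_t\nm{u}{L^2}^2\le E$, then $\nm{\rho(t)}{L^2}\le C(m,M,E)\,t^{-1/2}$.
\end{proposition}
\begin{proof}
The stream function of $u$ is bounded in BMO. Hence, with constants depending only on $E$, the fundamental solution of $D_t-\Delta$ is at most $C(t-s)^{-1}e^{-|x-y|^2/C(t-s)}$ \cite{QX}, and solutions of $D_tH=\Delta H$ satisfy $\operatorname{osc}_{Q_r}H\le C(r/R)^\alpha\operatorname{osc}_{Q_R}H$ for some $\alpha>0$ \cite{SSSZ}. Testing with a cutoff gives the Caccioppoli inequalities
\begin{equation}\label{cac}
\iint_{Q_r}|\nabla H|^2\le Cr^2(\operatorname{osc}_{Q_{2r}}H)^2,\qquad\iint_{Q_r}|\nabla c|^2\le Cr^2,
\end{equation}
which also hold on cylinders shortened in time. If $|h|\le\epsilon$ and $D_th-\Delta h=q$, then
\begin{equation}\label{id}
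\frac d{dt}\int h^2\Phi(\rho)+2\int\Phi|\nabla h|^2=2\int h\Phi q-2\int h\Phi'\nabla h\cdot\nabla\rho-\int\nabla(h^2\Phi')\cdot(\nabla\rho-\rho\nabla c).
\end{equation}
Below, $\epsilon$ is a small absolute constant and $C_0$ is absolute.

Rescale at a maximum point of $\sqrt t\,\nm{\rho(t)}{L^2}$. We obtain a solution on $[-L,0]$ with $\nm{\rho}{L^2}\le2$ and $\nm{\rho(0)}{L^2}=1$. It suffices to bound $L$.

\step{Step 1. A ball with definite mass.} The source $\rho c$ changes $c$ by at most $C\sqrt t$ in time $t$. Together with the H\"older estimate, this gives $c$ a uniform modulus of continuity. So there are $\theta\ge\kappa$ and a time-independent $\bar c$, bounded in $C^2$, such that $h=c-\bar c$ satisfies $|h|\le\epsilon$ on $[-\theta,0]$. Here $|q|\le C(1+|u|+\rho)$. Add twice \eqref{id}, with $\Phi=\rho^2$, to
\[
\frac d{dt}\int\rho^2+\int|\nabla\rho|^2\le\int\rho^2|\nabla c|^2\le2\int\rho^2|\nabla h|^2+C\int\rho^2 .
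\]
Since $\int\rho^2(|u|+\rho)\le C\nm{\rho}{L^2}\nm{\nabla\rho}{L^2}$, the quantity $Y=\int\rho^2(1+2h^2)$ satisfies
\begin{equation}\label{Y}
Y'+\kappa\nm{\nabla\rho}{L^2}^2\le CY .
\end{equation}
Thus $\nm{\rho}{L^2}\ge\kappa$ and $\nm{\rho}{H^1}\le C$ at some time in $[-\theta,0]$. Summing Nash's inequality over unit squares $\Box$ gives $\nm{\rho}{L^2}^2\le C(m\sup_\Box\int_\Box\rho)^{1/2}\nm{\rho}{H^1}$. After a translation in space and time, we therefore have $\int_{B_1}\rho(0)\ge\kappa$.

\step{Step 2. A logarithmic estimate.} Let $L_0$ be a large constant and $1\le\tau\le L/(2L_0)$. Write $c=H-Z$, where $D_tH=\Delta H$ and $Z(-L_0\tau)=0$. Then $0\le Z\le M$ and $\iint|\nabla Z|^2\le M^2mL_0\tau$. Put $l=\log(1+\tau\rho)$ and $\sigma=\tau\rho/(1+\tau\rho)$. We claim that
\begin{equation}\label{log}
\int_{-2\tau}^0\int|\nabla l|^2+\sigma^2|\nabla c|^2\le C\tau .
\end{equation}
Only scale-invariant bounds will be used, so we may take $\tau=1$. From $\frac d{dt}\int l=\int|\nabla l|^2-\int\sigma\nabla c\cdot\nabla l$ we get $\iint|\nabla l|^2\le2m+\iint\sigma^2|\nabla c|^2$. For large $L_0$, the H\"older estimate gives a time-independent $\bar H$, bounded in $C^2$, such that $h=H-\bar H$ satisfies $|h|\le\epsilon$ on $[-2,0]$. Use \eqref{id} with $\Phi=\sigma^2$, noting that $(1+\rho)|\Phi'|\le2\sigma$ and $(1+\rho)^2|\Phi''|\le C_0$. This yields
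\[
\iint\sigma^2|\nabla h|^2\le C+C_0\epsilon\iint\big(|\nabla l|^2+\sigma^2|\nabla c|^2\big).
\]
Since $\sigma^2|\nabla c|^2\le3\sigma^2|\nabla h|^2+3|\nabla Z|^2+C\rho$, the claim follows.

\step{Step 3. The mass was spread out in the past.} Let $R=\tau^2$. On $\{\rho\le1/R\}$ we have $\int\rho^2\le m/R$. On the complement, $\rho/\sigma=\rho+1/\tau$ is bounded in $L^2$. Hence \eqref{cac} and \eqref{log} give
\[
\frac1R\int_{-2\tau}^0\int_{B_{2R}}\rho(1+|u|+|\nabla c|)\le\frac CR\big(\sqrt{\tau R}+\tau\big)\le C\tau^{-1/2}.
\]
For large $\tau$, testing with a cutoff shows that $\int_{B_{2R}}\rho\ge\kappa$ throughout $[-2\tau,0]$. By \eqref{log} and Trudinger's inequality, $\nm{\rho(s)}{L^2}^2\le C/\tau$ for some $s\in[-2\tau,-\tau]$. So for a large constant $\Lambda$, the function $\mu=\min(\rho(s),\Lambda/\tau)1_{B_{2R}}$ has mass at least $\kappa$.

\step{Step 4. Part of it stays spread out.} Let $D_t\varrho=\Delta\varrho$ with $\varrho(s)=\mu$. Since $\varrho\le\Lambda/\tau$, we have $\iint\varrho|\nabla Z|^2\le C$. On the time interval $[s+r^2,s+4r^2]\cap[s,0]$, tile the plane by squares of side $r$. The Gaussian bound gives $\sum_\Box r^2\sup_\Box\varrho\le C$. By \eqref{cac}, this interval contributes at most $C(r^2/\tau)^\alpha$ to $\iint\varrho|\nabla H|^2$. Summing over dyadic $r$, we obtain $\iint\varrho|\nabla c|^2\le C$.

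Start two diffusions from $\mu/\int\mu$, with generators $\Delta+u\cdot\nabla$ and $\Delta+(u+\nabla c)\cdot\nabla$. By Girsanov's formula, the entropy of the first law relative to the second is $\iint\varrho|\nabla c|^2/(4\int\mu)\le C$. For large $\tau$, the first diffusion ends in $A_\tau=\{\tau^{1/4}<|x|<3\tau^2\}$ with probability at least $1/2$. So the second does with probability at least $\kappa$. As $\mu\le\rho(s)$, this gives $\int_{A_\tau}\rho(0)\ge\kappa$ for all $\tau\in[C,L/(2L_0)]$. At most $m/\kappa$ of these annuli can be disjoint, so $L\le C$.
\end{proof}

We next localize this estimate by the point-selection argument of \cite{PQS}.

\begin{lemma}\label{loc}
Let $q\in(2,\infty]$. Suppose that a smooth solution of (KS) exists on $[t-r^2,t]$ and that $\nm{u}{L^q(B_r(x))}\le r^{2/q-1}$ on this interval. Then $(\rho^{1/2}+|\nabla c|)(x,t)\le C(m,M,q)/r$.
\end{lemma}
\begin{proof}
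Suppose this fails along a sequence. Maximize the product of $N=\rho^{1/2}+|\nabla c|$ and the parabolic distance to the parabolic boundary of $Q_r$. Rescale so that $N=1$ at the maximum point. Then $N\le2$ on backward cylinders whose radii tend to infinity, and $u\to0$ there in $L^\infty_tL^q_x$. Heat kernel estimates bound $\rho$ and $\nabla c$ locally in a H\"older space. A subsequence converges to a bounded ancient solution with $u=0$, mass at most $m$, and $N(0,0)=1$. Proposition \ref{p1} gives $\rho=0$. Then $c$ is bounded and caloric, hence constant, a contradiction.
\end{proof}

In particular, (KS) has a global smooth solution for every smooth drift. We also need its stability under weak convergence of the drift.

\begin{lemma}\label{comp}
Let smooth drifts $u_j$ be bounded in $L^\infty(0,T;L^2\cap L^q)$ with $q>2$. Let $(\rho_j,c_j)$ solve (KS) with fixed smooth data. Along a subsequence, $u_j\rightharpoonup u$, and $(\rho_j,c_j)$ converges in $C([0,T];L^2)$ to a weak solution with drift $u$ for which $\rho$ and $\nabla c$ are bounded.
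\end{lemma}
\begin{proof}
We have $\nm{\nabla e^{t\Delta}}{L^q\to L^\infty}\le Ct^{-1/2-1/q}$, which is integrable at $0$. So Duhamel's formula bounds $\rho_j$ and $\nabla c_j$ for a short time independent of $j$. Lemma \ref{loc} bounds them afterwards. Duhamel's formula then gives equicontinuity of $\rho_j$, $c_j$ and $\nabla c_j$. Finally, the fluxes $\rho_j(u_j+\nabla c_j)$ and $c_ju_j$ are bounded in $L^1$, so $\rho_j$ and $c_j$ are uniformly tight.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Suppose that $\nm{u}{L^2}$ is bounded. Then so is $\nm{\rho}{L^2}$, by Proposition \ref{p1}, and \eqref{Y} gives $\nabla\rho\in L^2_{t,x}$. The vorticity satisfies $D_t\omega=\nabla^\perp\rho\cdot\nabla\phi$, so $u\in L^\infty_tH^1_x$. Lemma \ref{loc} now bounds $\rho$ and $\nabla c$. Maximal regularity for $\partial_t\rho-\Delta\rho=-\nabla\cdot(\rho u+\rho\nabla c)$ gives $\nabla\rho\in L^4_{t,x}$, and hence $\omega\in L^\infty_tL^4_x$. Thus $u$ is bounded in $C^{1/2}$. By Duhamel's formula so are $\rho$ and $\nabla c$, and then $\nabla\rho$ and $\omega$ are bounded.

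For $k>3$, the quantity $X=\nm{\rho}{H^k}^2+\nm{c}{H^{k+1}}^2+\nm{u}{H^{k+1}}^2$ satisfies \cite[Section 2]{Na}
\[
X'\le C\big(1+\nm{\rho}{L^\infty}^2+\nm{\nabla\rho}{L^4}^2+\nm{c}{W^{1,\infty}}^2+\nm{\nabla u}{L^\infty}\big)X .
\]
Since $\nm{\nabla u}{L^\infty}\le C\log(e+X)$, $X$ stays bounded and the solution extends past $T$. This is a contradiction. The last assertion follows from \eqref{en}.
\end{proof}

\section{Finite-time blow-up}\label{s3}
From now on $m$ also bounds $\int c$.

\subsection{A flow that extracts work from the bacteria}
In this subsection the drift is ours to choose.

\begin{proposition}\label{eng}
There are absolute constants $n\ge200$ and $M_1$ such that the following holds for $K\ge K_0(m,M,\delta)$. Let $(\rho,c)$ be a smooth solution of (KS) with zero drift on $[0,1/K]$. Suppose that at time $1/K$ some $O\in B_{1/2}$ satisfies
\begin{equation}\label{site}
\rho(O+e_2)\ge\delta,\qquad c(O+e_2)-c(O-e_2)\ge M_1 .
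\end{equation}
Then there is a divergence-free $u\in C_c^\infty(B_2\times(0,2/K))$, vanishing for $t\le1/K$, such that
\begin{equation}\label{cost}
\int x^\perp\cdot u\,dx=0,\qquad\nm{u}{L^2}^2+\nm{\partial_tu}{L^1}\le K^{n-66},\qquad\int\nm{u}{L^1}dt\le K^{-1}.
\end{equation}
Moreover, for the solution with this drift, $W(t)=-\int_0^t\int\rho u_2$ satisfies
\begin{equation}\label{gain}
W(t)\ge-K^{n-66}\quad\text{for all }t,\qquad W(2/K)\ge\kappa K^{n-64}.
\end{equation}
\end{proposition}
\begin{proof}
Put $P=O+e_2$, $c_\pm=c(O\pm e_2,1/K)$ and $D=c_+-c_-\in[M_1,M]$. We choose a large absolute $N_0\ge100$, then $n=2N_0+200$, and finally $M_1$. Constants may depend on these and on $m,M,\delta$, but not on $K$. Exponents denoted by $C_0$ are absolute and independent of $N_0$ and $n$. Let $t_p=K^{-N_0}$.

\step{Step 1. Creating a front.} By Lemma \ref{loc} and parabolic regularity, at time $1/K$ we have $|\nabla^k\rho|\le C_kK^{1+k/2}$ and $|\nabla^kc|\le C_kK^{k/2}$. Interpolation with $L^1$ gives $Y:=1+\nm{\rho}{H^4}^2+\nm{c}{H^5}^2\le K^{C_0}$.

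Choose $\Theta(r)$ supported in $[1-3K^{-2},1]$ and equal to $\pi$ on $[1-K^{-2},1-K^{-110}]$, with $\int\Theta r^3dr=0$ and $|\Theta^{(k)}|\le C_kK^{110k}$. Apply the drift $\dot\alpha(t)\Theta(|x-O|)(x-O)^\perp$, where $\alpha$ increases smoothly from $0$ to $1$ in time $t_p$. In Lagrangian coordinates, (KS) becomes
\[
\partial_t\rho=\nabla\cdot(\mathsf a\nabla\rho-\rho\,\mathsf a\nabla c),\qquad\partial_tc=\nabla\cdot(\mathsf a\nabla c)-\rho c,
\]
with $\mathsf a\ge K^{-C_0}I$ and $\nm{\mathsf a}{C^6_x}\le K^{C_0}$. The energy estimate in these coordinates is $Y'\le K^{C_0}Y^2$. For large $N_0$, $Y$ at most doubles, and the equations show that $\rho$ and $c$ change by at most $K^{-20}$ along trajectories. The resulting state $(\rho^*,c^*)$ satisfies $\rho^*\le CK$ and $\nm{\nabla c^*}{L^2\cap L^\infty}\le K^{C_0}$. In $B_{K^{-18}}(P)$ it satisfies
\begin{equation}\label{front}
\begin{aligned}
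&|c^*-c_+|\le K^{-17}\ \text{ and }\ \rho^*\ge\delta/2&&\text{if }|x-O|\ge1,\\
&|c^*-c_-|\le K^{-17}&&\text{if }|x-O|\le1-K^{-110}.
\end{aligned}
\end{equation}

\step{Step 2. Coordinates.} Let $\ell=K^{-n-20}$ and write $x=P+\ell\langle z\rangle^nz$ with $z=(z_1,\eta)$. Then $J^0\Delta_x=\nabla_z\cdot(A^0\nabla_z)$, where $J^0$ is the Jacobian. The matrix $A^0$ is independent of $K$ and uniformly elliptic, and $|\nabla^kA^0|\le C_k\langle z\rangle^{-k}$. Since $A^0_{22}$ is even in $\eta$, we also have $|\partial_\eta A_{22}^0|\le C|\eta|\langle z\rangle^{-2}$. Put
\[
\xi=\int_0^{z_1}A^0_{22}(z',\eta)\,dz',\qquad\zeta=(\xi,\eta).
\]
Then $|\partial_\eta\xi|\le C$ and $|\partial^2_\eta\xi|\le C/\langle\eta\rangle$, and $z\mapsto\zeta$ is bi-Lipschitz. In the coordinates $\zeta$ we have $J\Delta_x=\nabla_\zeta\cdot(A\nabla_\zeta)$ with $J=J^0/A_{22}^0$, where $A$ is bounded and
\[
A_{22}=1,\qquad|\partial_\xi A|\le C/\langle\zeta\rangle,\qquad|\partial_\eta A|\le C/\langle\eta\rangle .
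\]
For a large constant $R=R(n)$, fixed in Step 4, define
\[
s=(R^2+|\zeta|^2)^{1/2},\qquad w=\ell s^n,\qquad\Omega=\{s<K\}=\{w<K^{-20}\}.
\]
The function $w$ is the local length scale. We have $J\approx w^2$, $|x-P|\le Cws$, $|x_2-P_2|\approx w|\eta|$ and $\partial\eta/\partial x_2\ge\kappa/w$.

\step{Step 3. The trap.} Fix a smooth odd $h_0$ with $h_0=2$ on $[1,\infty)$ and $h_0'>0$ on $(-1,1)$. Fix a smooth $h_1$ that increases from $0$ to $1$ across $[-1,1]$, with $0\le h_1'\le1$ and $h_1'=\frac12$ on $[-\frac12,\frac12]$. For $\epsilon\le1/6$ and $\eta_*\ge2/\epsilon$, put
\[
h(\eta)=h_0(\eta)-h_1(\epsilon(\eta-\eta_*)),\qquad H=\int_0^\eta h,\qquad G(\eta)=c_-+D\,\frac{\int_{-\infty}^\eta e^{-H}}{\int_\R e^{-H}},\qquad F=e^{-H/2}.
\]
Then $G''+hG'=0$, and $|G-c_\pm|\le CF$ for $\pm\eta\ge0$. Also
\[
F''+hF'=-(h^2/4+h'/2)F\le-\kappa_0F
\]
for an absolute $\kappa_0\le1$. Set $\epsilon=\kappa_0/(160n)$ and $b=8/\epsilon$, so that $b\ge16n$.

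If $M_1$ is large, then $G'(\eta_*)>2$ when $\eta_*=2/\epsilon$. On the other hand $G'(\eta_*)\le CDe^{-\eta_*}$. So we can choose $\eta_*\le C\log D$, with $C$ absolute, such that $G'(\eta_*)=h(\eta_*)$.

The trap is $u=\nabla_x^\perp(\chi(s/K)\psi)$ with $\psi=A_{12}-\xi h(\eta)$, where $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. In $\Omega$ we have $Ju\cdot\nabla_x=\nabla_\zeta^\perp\psi\cdot\nabla_\zeta$, and therefore
\begin{equation}\label{op}
J(\Delta-u\cdot\nabla)=A:\nabla_\zeta^2+\big(-\xi h'+O(\langle\eta\rangle^{-1})\big)\partial_\xi+h\,\partial_\eta .
\end{equation}
In particular, $G(\eta)$ solves $u\cdot\nabla G=\Delta G$ exactly in $\Omega$.

Reset the clock so that Step 1 ends at time $-t_p$, and let $\tau=K^{-41}$. We switch the trap on during $[-t_p,0]$, keep it steady on $[0,\tau]$, and switch it off during $[\tau,\tau+t_p]$. We have $|u|\le C(1+|\xi h'|)/w\le Cs/w$, so $\nm{u}{L^2}^2\le CK^4$ and $\nm{u}{L^1}\le1$. The stream function is odd in $x_1-P_1$, so the angular momentum vanishes. Together with Step 1, this proves \eqref{cost}. Lemma \ref{loc} gives
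\begin{equation}\label{crude}
\rho^{1/2}+|\nabla c|\le C\big(s/w+(t+t_p)^{-1/2}\big),
\end{equation}
where $s/w\le1/\ell$ everywhere and $s/w\le K^{21}$ outside $\Omega$.

Up to its total mass, $\rho$ is the law of the diffusion $X$ with generator $\mathcal L=\Delta+(u+\nabla c)\cdot\nabla$. By \eqref{crude}, the drift moves $X$ by at most $CK^{-20}$ in total while it is outside $\Omega$. The Brownian displacement has second moment $O(\tau)$ and is independent of the starting point. Since $\Omega\subset B_{CK^{-19}}(P)$ and $\rho^*\le CK$, we get
\begin{equation}\label{mass}
\int_\Omega\rho(t)\le CK^{-37}\qquad(-t_p\le t\le\tau).
\end{equation}

\step{Step 4. The oxygen is close to $G$.} On $[-t_p,0]$ we have
\[
\tfrac d{dt}\nm{c-c^*}{L^2}^2\le C\big(1+\nm{\nabla c^*}{L^2}^2+\nm{u}{L^1}\nm{\nabla c^*}{L^\infty}\big)\le K^{C_0}.
\]
So $\nm{c(0)-c^*}{L^2}\le K^{-110}$ if $N_0$ is large. At points of $\Omega$ with $\eta<0$ and $|x-O|\ge1$, we have $|x_2-P_2|\le|x-P|^2$, and hence $|\eta|\le Cws^2\le1$. Thus \eqref{front} gives, in $\Omega$,
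\[
|c(0)-G|\le CF+K^{-17}+e_0,\qquad e_0\ge0,\quad\nm{e_0}{L^1}\le CK^{-110}.
\]
Let $e$ solve $D_te-\Delta e=M\rho1_\Omega$ in $\R^2$ with $e(0)=e_0$. Nash's bound $C/(t-t')$ for the fundamental solution holds for every divergence-free drift. With \eqref{crude} and \eqref{mass}, it gives $e\le CK^{-110}/t+CK^{-37}\log K$.

By \eqref{op} and $h'\ge-\epsilon$, we can fix $R$ so large that
\[
J(\Delta-u\cdot\nabla)(w^{40}F)\le(-\kappa_0+40n\epsilon+C(n)/R)\,w^{40}F\le-\tfrac12\kappa_0w^{40}F .
\]
Let $\Lambda$ be a large constant. Then $(\Lambda w^2/t)^{20}F$ is a supersolution of $D_t-\Delta$ where $\Lambda w^2\le2t$, and $F$ is a supersolution in all of $\Omega$. So is $(w^2+\Lambda t)^{10}$, because $|(\Delta-u\cdot\nabla)w^2|+|\nabla w|\le C$. The maximum principle in $\Omega$ now yields
\[
|c-G|\le e+K^{-17}+C\min(1,\Lambda w^2/t)^{20}F+M\big(K^{40}(w^2+\Lambda t)\big)^{10}.
\]
The right side is at most $CK^{-10}$ when $K^{-100}\le t\le\tau$ and $w^2\le2tK^{-1/2}$. Define
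\[
\mathcal Z=\{2K^{-100}\le t\le\tau,\ \ w^2\le tK^{-1/2}\}.
\]
Around a point of $\mathcal Z$, consider cylinders of radius comparable to $r=\kappa w/K$. There $|u|+|\nabla c|\le C/r$. The local maximum principle and \eqref{mass} give $\rho\le CK^{-37}r^{-2}$. The interior gradient estimate for $(D_t-\Delta)(c-G)=-\rho c$ then gives
\begin{equation}\label{grad}
|\nabla(c-G)|\le CK^{-9}/w\qquad\text{in }\mathcal Z .
\end{equation}

\step{Step 5. A Lyapunov function.} Put $v=G'-h$. By \eqref{grad} and $s\le K$, we have in $\mathcal Z$
\[
J\mathcal L=A:\nabla_\zeta^2+\big(\xi h'+O(\langle\eta\rangle^{-1})\big)\partial_\xi+\big(v+O(s^{-1})\big)\partial_\eta .
\]
Let $k(\eta)=\langle\eta-\eta_*\rangle$ and $V=s^bk$. Since $k\le C\langle\eta\rangle$, $\eta h\ge0$, and $G'$ decays exponentially,
\begin{equation}\label{LV}
s^{-b}J\mathcal LV\le k''+vk'+bh'k\,\xi^2/s^2+C/s .
\end{equation}
For $\eta\ge1$ we have $v'=-hv-h^2-h'\le-hv-\frac12$, and $v(\eta_*)=0$. Hence
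\[
v\ge\tfrac12(\eta_*-\eta)\ \text{ on }[1,\eta_*],\qquad v\le-\tfrac14\big(1-e^{-2(\eta-\eta_*)}\big)\ \text{ on }[\eta_*,\infty).
\]
Also $v\ge2$ for $\eta\le-1$. We now bound the sum of the first three terms in \eqref{LV} for large $s$.
\begin{itemize}
\item If $|\eta|\ge1$ and $|\eta-\eta_*|\ge3$, then $h'\le0$ and $k''+vk'\le-1/10$.
\item If $|\eta-\eta_*|\le3$, then $k''+vk'\le1$ and $bh'k\,\xi^2/s^2\le-b\epsilon/4=-2$.
\item If $|\eta|\le1$, the sum is at most $C-\kappa D+Cb\log D$ with absolute constants. This is below $-1$ if $M_1$ is large.
\end{itemize}
So there is a constant $s_0$ such that, with $\mathcal C=\{s\le s_0\}$,
\begin{equation}\label{lyap}
\mathcal LV\le-\kappa s^b/J+C\ell^{-2}1_{\mathcal C}\qquad\text{in }\mathcal Z .
\end{equation}

\step{Step 6. Capture.} Let $s_1=K^{1-2/n}$, $s_2=K^{1/(8n)}s_1$ and $t_1=K^{-43-1/4}$. Then $\{s\le s_2\}\times[t_1,\tau]\subset\mathcal Z$. Let $B$ be the ball in $x$ of radius $\kappa K^{-22}s_1$ about the point $\zeta=(0,s_1)$. On $2B$ we have $\eta\approx s\approx s_1$, $w\approx K^{-22}$ and $h'=0$, so $|u|\le CK^{22}$. By Lemma \ref{loc}, the drift in $B$ moves $X$ by at most $CK^{-21-1/4}$ up to time $t_1$. This and $\sqrt{t_1}$ are much smaller than the radius of $B$. So most paths that start in $\frac12B$ stay in $B$, and \eqref{front} gives $\int_B\rho(t_1)\ge K^{-43}$.

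Start $X$ at any point of $B$ at time $t_1$. Let $T$ be the first time at which $s=s_2$ or $t=\tau$. By \eqref{lyap} and It\^o's formula,
\[
\operatorname{Prob}(T<\tau)\le C(s_1^{b+1}+\tau\ell^{-2})s_2^{-b}\le C/K .
\]
Now let $\widetilde V=\ell^2V^{(2n+1)/(b+1)}$. Concavity, \eqref{lyap} and $V\le Cs^{b+1}$ give $\mathcal L\widetilde V\le-\kappa+C1_{\mathcal C}$. On $B$ we have $\widetilde V\le C\ell^2s_1^{2n+1}\le CK^{-43}\ll\tau$. By It\^o's formula, the expected time spent in $\mathcal C$ before $T$ is at least $\kappa\tau$. Consequently
\begin{equation}\label{core}
\int_{t_1}^\tau\int_{\mathcal C}\rho\ge\kappa K^{-84}.
\end{equation}

\step{Step 7. The work.} Step 1 contributes at most $m\int\nm{u}{L^\infty}dt\le C$ to $|W|$. Fix $\varphi\in C_c^\infty(B_4;[0,1])$ with $\varphi=1$ on $B_3$. Testing the first equation with $\varphi x_2$ gives, on any subinterval of $[-t_p,\tau+t_p]$,
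\[
-\iint\rho u_2=\iint\rho\nabla c\cdot\nabla(\varphi x_2)+O(1).
\]
By \eqref{crude}, times outside $[2K^{-100},\tau]$ contribute $O(K^{-100}/\ell)$. At the remaining times, $w\ge K^{-51}$ off $\mathcal Z$, and this region contributes $O(K^{52})$. In $\mathcal Z$ we have $\partial_{x_2}c\ge\kappa\ell^{-1}1_{\mathcal C}-CK^{-9}/\ell$, by \eqref{grad} and $G'>0$. By \eqref{mass}, the negative term contributes $O(K^{-87}/\ell)=O(K^{n-67})$. By \eqref{core}, the positive term contributes at least $\kappa K^{-84}/\ell=\kappa K^{n-64}$ in total. This proves \eqref{gain}.
\end{proof}

\subsection{Realization by nearly unforced Euler flows}\label{ss2}
The drift just constructed is far from solving the Euler equations. We first show that a small stress doing no net work can be supplied by fast dipoles, at almost no cost in force. In this subsection $\lambda$ is a large power of $2$ and $T\le1$.

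\begin{lemma}\label{dip}
There is an absolute $q>2$ with the following property. Let $v$ be divergence-free and $R$ symmetric, both smooth on $\R^2\times[0,T]$ and supported in $B_{11}$. Assume, for all space-time derivatives and all $t$, that
\[
|\partial^\alpha v|+|\partial^\alpha R|\le C_\alpha\lambda^{|\alpha|},\qquad|R|\le C_0\lambda^{-1/2},\qquad\int R:\nabla v\,dx=0 .
\]
If $\lambda$ is large in terms of the $C_\alpha$, there is a smooth divergence-free $w$, vanishing near $t=0$ and $t=T$, with
\[
\nm{w}{L^\infty_t(L^2\cap L^q)}\le1,\qquad\nm{\mathcal E[v+w]-\mathcal E[v]-\PP\nabla\cdot R}{L^1_tL^2_x}\le\lambda^{-1/10}.
\]
\end{lemma}
\begin{proof}
We may take $R$ traceless. Put $\mu=\lambda^{-1/4}$, $\epsilon=\lambda^{-20}$ and $N=\lambda^{100}$. Choose $Q$, $U$ and $1/\sigma$ in this order, each a large absolute power of the preceding parameter. All exponents $C$ in this proof are absolute.

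\step{Step 1. A closed curve.} For small $a\in\R^2$, let $\mathcal K(s)$ be the unit-speed curve starting at $0$ with tangent angle $2\pi s+a_1\cos4\pi s+a_2\sin4\pi s$. It is $1$-periodic, because its tangent changes sign under $s\mapsto s+\frac12$. The traceless part of $\int_0^1\mathcal K'\otimes\mathcal K'$ vanishes at $a=0$ and has invertible derivative there. So we may use this small matrix $r$ as the parameter and write $\mathcal K(s,r)$.

Let $\nu(y)$ be the probability density of $20(\cos2\pi\theta_1,\cos2\pi\theta_2)$ for uniform $\theta_1,\theta_2$. It is smooth and positive on $\overline{B_{13}}$. Put $r=R/(\mu\nu)=O(\lambda^{-1/4})$, and consider the closed curve
\[
\theta\mapsto y(\theta)+\epsilon\mathcal K\big(Q^2\theta,r(y(\theta),t)\big),\qquad y(\theta)=20(\cos2\pi\theta,\cos2\pi Q\theta).
\]
Its velocity is $\epsilon Q^2(\mathcal K'+O(N^C/Q))$. Reparametrize it as $\gamma(\theta,t)$, $\theta\in\R/\mathbb Z$, with constant speed $L(t)$. Let $\tg$ be its unit tangent and $\varkappa$ its curvature. Then $|\dot L/L|\le N^C/Q$ and $|L^{-1}\partial_\theta\varkappa|\le C\epsilon^{-2}$. Write $[\,\cdot\,]$ for the average in $\theta$.

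The curve $(\theta,Q\theta,Q^2\theta)$ is equidistributed in $\mathbb T^3$ with error $O(1/Q)$ on Lipschitz functions. Hence, for traceless matrix fields $\Phi$,
\begin{equation}\label{equi}
[\Phi(\gamma):\tg\otimes\tg]=\int\Phi:dS+O(N^CQ^{-1}\nm{\Phi}{C^1}).
\end{equation}
Here $S$ is the traceless matrix measure defined by
\[
\int\Phi:dS=\int\!\!\int_0^1\Phi(y+\epsilon\mathcal K):\mathcal K'\otimes\mathcal K'\,ds\,\nu(y)dy,\qquad\mathcal K=\mathcal K(s,r(y,t)).
\]
Let $S^0$ be the same measure with $r=0$. It is a superposition of circles with uniform tension, so $\nabla\cdot S^0$ is a gradient. Moreover $S=S^0$ outside $B_{12}$. Changing variables from $y$ to $y+\epsilon\mathcal K$ gives
\begin{equation}\label{S}
\nm{S-S^0-R/\mu}{C^1}\le C\epsilon\lambda^3 .
\end{equation}

Choose points $y_1,\dots,y_N\in B_\epsilon$ at mutual distance at least $\kappa\epsilon N^{-1/2}$. Put $j_i=\nabla v(y_i+\gamma,t):\tg\otimes\tg$. By \eqref{equi} and the zero-work assumption, $[j_i]=O(\epsilon\lambda^2)$. Define
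\[
\Gamma_i(t)=\Big(\frac{2\pi\mu}N\Big)^{1/2}\exp\int_0^t\big(\dot L/L-[j_i]\big)=\Big(\frac{2\pi\mu}N\Big)^{1/2}\big(1+O(\epsilon\lambda^2)\big).
\]
Let $\varsigma$ be a radial bump of integral one, scaled to have support in $\{\frac1{2N}<|x|<\frac1N\}$. Set
\[
\mathcal T(x,\theta,t)=\sum_i\frac{\Gamma_i^2}{2\pi}\,\varsigma(x-y_i-\gamma)\,\tg\otimes\tg,\qquad z=-\frac1U\PP\nabla\cdot\int_0^{Ut}(\mathcal T-[\mathcal T])(x,\theta,t)\,d\theta .
\]
By \eqref{equi} and \eqref{S},
\begin{equation}\label{avg}
\nm{\PP\nabla\cdot([\mathcal T]-R)}{L^2}\le C\epsilon\lambda^3 .
\end{equation}
Below, $\mathcal O(U^{-k})$ denotes a quantity bounded by $Q^CU^{-k}$, together with a fixed number of its derivatives $\nabla$ and $U^{-1}\frac d{dt}$. By periodicity, $z=\mathcal O(U^{-1})$ in $L^2\cap L^\infty$. Put $\tilde v=v+z$.

\step{Step 2. Point vortices.} We fix $i$ and drop the index. Functions of $\theta$ are evaluated at $\theta=Ut$. Let $\beta$ be the periodic solution of mean zero of
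\[
\partial_\theta\big(\partial_\theta\beta+\tg\cdot(\partial_t\gamma-v(y+\gamma,t))\big)=L(j-[j]).
\]
Put $X^+=y+\gamma+U^{-1}\beta\tg$, $V=\dot X^+-\tilde v(X^+)$ and $e=V/|V|$. Then $e=\tg+\mathcal O(U^{-1})$ and
\[
|V|=UL+\partial_\theta\beta+\tg\cdot(\partial_t\gamma-v)+\mathcal O(U^{-1}),\qquad\tfrac d{dt}\log|V|=\dot L/L+j-[j]+\mathcal O(U^{-1}).
\]
Put $X^-=X^+-de^\perp$ and $\Gamma^-=2\pi d|V|$, where $d(t)$ solves
\[
\dot d=e^\perp\cdot\big(\tilde v(X^+)-\tilde v(X^-)\big),\qquad\Gamma^-(0)=\Gamma(0).
\]
As long as $d\le1/U$, incompressibility gives $\frac d{dt}\log d=-j+\mathcal O(U^{-1})$, so $\frac d{dt}\log(\Gamma^-/\Gamma)=\mathcal O(U^{-1})$. By continuity this holds on all of $[0,T]$, and $d\approx\Gamma/(UL)$. Finally, put
\[
\Gamma^+=2\pi d\,e\cdot\big(\dot X^--\tilde v(X^-)\big)=\Gamma^-+\frac{\Gamma^2\varkappa}{2\pi UL}+\mathcal O(U^{-2}).
\]
By construction, the point-vortex equations for circulations $\pm\Gamma^\pm$ hold exactly:
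\begin{equation}\label{pv}
\dot X^\pm=\tilde v(X^\pm)+\frac{\Gamma^\mp}{2\pi d}\,e .
\end{equation}
Moreover,
\begin{equation}\label{Gam}
\Gamma^\pm=\Gamma+\mathcal O(U^{-1}),\qquad|\dot\Gamma^\pm|\le C(\Gamma\epsilon\lambda^2+\Gamma^2\epsilon^{-2})\le CN^{-1/2}\lambda^{-10}.
\end{equation}

\step{Step 3. Smooth vortices.} Fix a radial nonincreasing $\omega_0\in C_c^\infty(B_1)$ of integral one, constant near $0$. Let $\omega_\sigma=\sigma^{-2}\omega_0(\cdot/\sigma)$, and let $\Psi$ be the compactly supported radial solution of $\Delta\Psi=\omega_\sigma-\varsigma$. Then $\nm{\Psi}{H^1}^2\le C\log\lambda$. Define
\[
w_1=\nabla^\perp\psi_1,\qquad\psi_1=\sum_{i,\pm}\pm\Gamma_i^\pm\Psi(x-X_i^\pm),\qquad\curl w_1=\omega_c-\Sigma,
\]
where $\omega_c$ collects the cores $\omega_\sigma$ and $\Sigma$ collects the rings $\varsigma$. Terms with different $i$ have disjoint supports. Therefore $\nm{w_1}{L^2}^2\le C\mu\log\lambda$. Also $\nm{\psi_1}{L^2}+\nm{\Sigma}{L^\infty}\le Q^C/U$.

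On a core with center $X$, let $b$ be $\tilde v$ plus the velocity induced by the partner. The rings induce no velocity there, so $b(X)=\dot X$ by \eqref{pv}. With $y=(x-X)/\sigma$, the linear part of $b$ is a rotation plus $\nabla_x^\perp(\sigma^2p(y))$, where $p$ is a harmonic quadratic with coefficients $O(U^C)$. Let $\Psi_0$ be radial with $\Delta\Psi_0=\omega_0$, and put $\mathcal V=\omega_0'/\Psi_0'$. We solve
\begin{equation}\label{corr}
\Delta\chi=\mathcal V(\chi+p)
\end{equation}
in the second angular mode. This is possible because $\Psi_0'>0$ is annihilated by $-\partial_r^2-r^{-1}\partial_r+r^{-2}+\mathcal V$. That operator is therefore nonnegative, and the operator in the second mode is coercive. The solution is smooth, and outside $B_1$ it is harmonic and $O(|y|^{-2})$. Let $w_2$ be the sum of $\nabla_x^\perp(\sigma^2\chi(y))$ over all cores, and put $w=z+w_1+w_2$.

\step{Step 4. The error.} Let $\mathcal D=\partial_t+(v+w)\cdot\nabla$. Then
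\[
\curl(\mathcal E[v+w]-\mathcal E[v])=\mathcal D(\omega_c+\curl w_2)-\mathcal D\Sigma+\mathcal D\curl z+w\cdot\nabla\curl v .
\]
We estimate the four terms in $\dot H^{-1}$, using $\nm{a\cdot\nabla\omega}{\dot H^{-1}}\le\nm{a\omega}{L^2}$ for divergence-free $a$.

In the first term, the constant part of $b$ cancels the motion of the core. The rotation and the core's own velocity do not act on its radial profile. By \eqref{corr}, the strain cancels against the two cross terms between the core and its corrector. The Taylor remainder of $b$ and the velocities of the other correctors are $O(\sigma^2U^C)$ on the core, while $\nm{\omega_\sigma}{L^2}=C/\sigma$. All other terms are small because $\nm{\curl w_2}{L^2}\le\sigma U^C$. Hence the first term is
\[
\sum\pm\dot\Gamma_i^\pm\omega_\sigma(x-X_i^\pm)+O(\sigma U^C).
\]

For the second term, \eqref{pv} gives
\[
\sum_\pm\pm\Gamma_i^\pm\dot X_i^\pm\varsigma(x-X_i^\pm)=-\frac{\Gamma_i^2}{2\pi}\,\tg\,(\tg^\perp\cdot\nabla\varsigma)(x-y_i-\gamma)+O(Q^C/U).
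\]
Since $\curl\nabla\cdot(\varsigma\,\tg\otimes\tg)=-(\tg\cdot\nabla)(\tg^\perp\cdot\nabla)\varsigma$, we obtain
\[
-\mathcal D\Sigma=-\sum\pm\dot\Gamma_i^\pm\varsigma(x-X_i^\pm)+\curl\nabla\cdot\mathcal T+O(Q^C/U).
\]
The third term is $-\curl\nabla\cdot(\mathcal T-[\mathcal T])+O(Q^C/U)$. The fourth is $O(Q^C/U)$, because $w_1\cdot\nabla\curl v=\nabla^\perp\cdot(\psi_1\nabla\curl v)$.

Adding these and using \eqref{avg}, we find in $L^2$
\[
\mathcal E[v+w]-\mathcal E[v]-\PP\nabla\cdot R=\sum\pm\dot\Gamma_i^\pm\nabla^\perp\Psi(x-X_i^\pm)+O(\lambda^{-1}).
\]
By \eqref{Gam} and disjointness of supports, the sum is also $O(\lambda^{-1})$. Cutting $w$ off in sufficiently short intervals at $t=0$ and $t=T$ costs at most $C\sup_t\nm{w}{L^2}\le C\lambda^{-1/8}\sqrt{\log\lambda}$ in $L^1_tL^2_x$. Finally $\nm{w}{L^\infty}\le\lambda^C$, so interpolation gives the $L^q$ bound for $q$ close to $2$.
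\end{proof}

We store energy in an oscillating circular flow. Fix a nonzero $\chi\in C_c^\infty(10,11)$, and let
\[
\beta_\lambda=a_\lambda\lambda^{-3}\chi(|x|)\cos(\lambda|x|),\qquad b_\lambda=\nabla^\perp\Delta\beta_\lambda,\qquad R_\lambda=\nabla\nabla^\perp\beta_\lambda+(\nabla\nabla^\perp\beta_\lambda)^T,
\]
where $a_\lambda\approx1$ is chosen so that $\nm{b_\lambda}{L^2}=1$. Then $b_\lambda=\nabla\cdot R_\lambda$ and $|R_\lambda|\le C/\lambda$. Every linear combination of such fields is a steady Euler flow.

\begin{lemma}\label{up}
If $\lambda$ is large in terms of $E$, there is a smooth flow $u$ on $[0,\lambda^{-1/2}]$ that equals $\sqrt E\,b_\lambda$ near the initial time and $\sqrt E\,b_{2\lambda}$ near the final time, with $\nm{\mathcal E[u]}{L^1_tL^2_x}\le\lambda^{-1/10}$. At all times, $|\nm{u}{L^2}-\sqrt E|\le1$, $\nm{u}{L^2(B_{10})}\le1$ and $\nm{u}{L^q}\le C(E)$.
\end{lemma}
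\begin{proof}
The fields $b_\lambda$ and $b_{2\lambda}$ are almost orthogonal. Join the two states by $v=A_1(t)b_\lambda+A_2(t)b_{2\lambda}$ with $\nm{v}{L^2}^2=E$ and $|A_i^{(k)}|\le C_k\lambda^{k/2}$. Then $\mathcal E[v]=-\nabla\cdot R$ with $R=-A_1'R_\lambda-A_2'R_{2\lambda}$. Since the energy is constant, $\int R:\nabla v=0$. Now apply Lemma \ref{dip}.
\end{proof}

The stored energy can drive any mean flow that it is large enough to pay for.

\begin{proposition}\label{flex}
There is an absolute $C_1$ with the following property. Let $\bar u,S,F\in C_c^\infty(B_8\times(0,T))$, with $S$ symmetric and $\nabla\cdot\bar u=0$, satisfy
\[
\partial_t\bar u+\nabla\cdot(\bar u\otimes\bar u+S)=F,\qquad E(t):=E(0)+2\int_0^t\!\!\int F\cdot\bar u\ge\nm{\bar u}{L^2}^2+C_1(1+\nm{S}{L^1}).
\]
Then for large $\lambda$ there are smooth flows $u_\lambda$, equal to $\sqrt{E(t)}\,b_\lambda$ near $t=0$ and $t=T$, with $|\nm{u_\lambda}{L^2}-\sqrt{E(t)}|\le1$. They are bounded in $L^\infty_tL^q_x$, and $u_\lambda\rightharpoonup\bar u$ and $\mathcal E[u_\lambda]\to\PP F$ in $L^1_tL^2_x$ as $\lambda\to\infty$.
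\end{proposition}
\begin{proof}
Let $\Lambda_0$ and $\Lambda_1$ consist of the unit vectors at angles $0,\frac\pi3,\frac{2\pi}3$ and $\frac\pi6,\frac\pi2,\frac{5\pi}6$, respectively. For either set, the matrices $k^\perp\otimes k^\perp$ form a basis of the symmetric matrices and sum to $\frac32I$. Let $e=C\chi_0^2\langle S\rangle$, with $C$ a large absolute constant and $\chi_0\in C_c^\infty(B_9\times(0,T);[0,1])$ equal to $1$ on the support of $S$. There are smooth $a_k$, supported where $\chi_0$ is, such that $\frac12\sum_{k\in\Lambda_i}a_k^2k^\perp\otimes k^\perp=eI+S$ for $i=0,1$.

Take cutoffs $\theta_j=\theta(\lambda^{1/2}t-j)$ with $\sum\theta_j^2=1$, of which only neighbors overlap. Let $\Phi_j$ be transported by $\bar u$, with $\Phi_j=x$ at $t=j\lambda^{-1/2}$. On the support of $\theta_j$ we have $\Phi_j-x=O(\lambda^{-1/2})$ in every $C_x^l$. Put
\[
\psi=\lambda^{-1}\sum_j\sum_{k\in\Lambda_{j\bmod2}}\theta_ja_k\sin(\lambda k\cdot\Phi_j),\qquad w_0=\nabla^\perp\psi,\qquad v=\bar u+w_0+A(t)b_\lambda,
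\]
where $A>0$ is determined by $\nm{v}{L^2}^2=E(t)$. By nonstationary phase,
\[
\nm{\bar u+w_0}{L^2}^2=\nm{\bar u}{L^2}^2+\int(2e+\operatorname{tr}S)+O(\lambda^{-1/2}),
\]
and the time derivative of the left side is bounded. So $A\ge1$ if $C_1$ is large, and $|A'|\le C$.

Call a term $\mathsf be^{i\lambda\varphi}$ oscillatory if $|\nabla\varphi|\ge\kappa$, and $\nabla\varphi=O(1)$ and $\mathsf b=O(\lambda^{1/2})$ in every $C^l_x$. Choose a symmetric matrix $\mathsf B$, linear in $\mathsf b$, with $i\mathsf B\nabla\varphi=\mathsf b$. The term then equals $\nabla\cdot(\lambda^{-1}\mathsf Be^{i\lambda\varphi})+O(\lambda^{-1/2})$. At each time, $\partial_tw_0+\bar u\cdot\nabla w_0+w_0\cdot\nabla\bar u$ is a bounded number of oscillatory terms. Next,
\[
w_0\cdot\nabla w_0=\tfrac12\nabla(|w_0|^2+\lambda^2\psi^2)-(\Delta\psi+\lambda^2\psi)\nabla\psi,
\]
and the amplitudes in $\Delta\psi+\lambda^2\psi$ are $O(\lambda^{1/2})$. So the terms of $w_0\cdot\nabla w_0$ with nonzero phase are oscillatory, up to gradients. Those with zero phase add up to $\nabla\cdot(eI+S)+O(\lambda^{-1/2})$. Since also $A'b_\lambda=\nabla\cdot(A'R_\lambda)$, we conclude that
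\[
\mathcal E[v]=\PP(F-\nabla\cdot R)+O(\lambda^{-1/2})\ \text{ in }L^2,\qquad|R|\le C\lambda^{-1/2}.
\]
Pair this with $v$ and use $\nm{v}{L^2}^2=E(t)$ to get $\int R:\nabla v=O(\lambda^{-1/2})$. We have $\int R_\lambda:\nabla v=-A$. So adding $A^{-1}(\int R:\nabla v)R_\lambda$ to $R$ makes its work zero and preserves the last display. Each derivative of $v$ or $R$ costs at most a factor $C\lambda$. Lemma \ref{dip} therefore gives $u_\lambda=v+w$, and its proof shows that $w\to0$ in $L^\infty_tL^2_x$.
\end{proof}

To produce $S$ we use an $L^1$ bound for a symmetric antidivergence (compare \cite{IO}).

\begin{lemma}\label{div}
Let $G\in C_c^\infty(B_4;\R^2)$ satisfy $\int G=0$ and $\int x^\perp\cdot G=0$. Then $G=\nabla\cdot S$ for a symmetric $S\in C_c^\infty(B_8)$ that depends linearly on $G$, with $\nm{S}{L^1}\le C\nm{G}{L^1}$.
\end{lemma}
\begin{proof}
Fix $\chi\in C_c^\infty(-4,4)$ of integral one. Subtract from $G$ the divergence of the diagonal matrix with entries $\int_{-\infty}^{x_i}(G_i-\chi(x_i)\int_\R G_i\,dx_i)\,dx_i$. What remains is $(\chi(x_1)a'(x_2),\,b'(x_1)\chi(x_2))$. The hypotheses allow us to take $a,b$ compactly supported, with $\int a=\int b=:k$. Write $a=k\chi+\alpha'$ and $b=k\chi+\beta'$ with $\alpha,\beta$ compactly supported. The remainder is the divergence of the matrix with
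\[
S_{11}=-\beta(x_1)\chi'(x_2),\quad S_{22}=-\chi'(x_1)\alpha(x_2),\quad S_{12}=\chi(x_1)a(x_2)+\beta'(x_1)\chi(x_2).
\]
Each of these operations is bounded in $L^1$.
\end{proof}

\subsection{Iteration}
We can now prove Theorem \ref{t2}, with $M_0=M_1+3$. We construct $u$, let $(\rho,c)$ solve (KS), and define $f=\mathcal E[u]+g\PP(\rho e_2)$.

\step{Step 1. Preserving \eqref{site}.} The function $c_0$ tends to zero along the vertical ray below its maximum point. The scaling of Section \ref{s2} preserves $\nm{f}{L^1_tL^2_x}$ and changes only $g$ in the equations. So we may assume that $c_0(e_2)-c_0(-e_2)>M_1+2$. Let $\varphi$ be as in Step 7 of Proposition \ref{eng}, and let $\vartheta\in C_c^\infty(B_{1/2})$ be a probability density. For $0<\delta<\frac12$, put
\[
I_1=\int\vartheta(x)\big(c(x+e_2)-c(x-e_2)\big)dx,\qquad I_2=\int\varphi^2\log(\rho+\delta)-\nm{c}{L^2}^2 .
\]
We choose $\vartheta$ so that $I_1(0)>M_1+2$. Both functionals are continuous in $L^2$, and
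\begin{equation}\label{I}
I_1'\ge-C(1+\nm{u}{L^1(B_2)}),\qquad I_2'\ge-C(1+\nm{u}{L^2(B_4\setminus B_3)}).
\end{equation}
The first inequality is immediate. For the second, Young's inequality bounds the diffusive and chemotactic terms in $\frac d{dt}\int\varphi^2\log(\rho+\delta)$ below by $-3\nm{\nabla\varphi}{L^2}^2-2\nm{\nabla c}{L^2}^2$, while $-\frac d{dt}\nm{c}{L^2}^2\ge2\nm{\nabla c}{L^2}^2$. The transport term is $\int\log(1+\rho/\delta)\,u\cdot\nabla\varphi^2$, and $\log(1+\rho/\delta)\le\sqrt{\rho/\delta}$.

Suppose that neither functional has decreased by more than $1$. Since $\rho_0>0$, we have $|\{\rho<\delta\}\cap B_3|\,\log\frac1{2\delta}\le C$ with $C$ independent of $\delta$. Fix $\delta$ so small that this measure is less than $1/(M\nm{\vartheta}{L^\infty})$. Then $I_1>M_1+1$ implies \eqref{site} for some $O\in B_{1/2}$.

\step{Step 2. One cycle.} Suppose that $u=\sqrt E\,b_\lambda$ near some time, where $E=K^{n-65}$ with $K$ large, and $\lambda\ge\lambda_*(E)$ for a threshold to be specified. Suppose also that $I_1$ and $I_2$ have each lost at most $\frac12$. We claim that the flow can be continued until $u=\sqrt{E'}\,b_{\lambda'}$, with $E'\ge2E$ and $\lambda'\ge\lambda_*(E')$, in such a way that:
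\begin{itemize}
\item the duration, the integral $\int\nm{f}{L^2}dt$, and the losses in $I_1,I_2$ are at most $CK^{-1/2}$;
\item $\nm{u}{L^2}^2\ge E/4$ throughout.
\end{itemize}

First take an interval of length $5\lambda^{-1/2}$. Define $u^i$ there by applying Lemma \ref{up} $i$ times and then keeping the flow equal to $\sqrt E\,b_{2^i\lambda}$. The doublings take less than $4\lambda^{-1/2}$ in total. By Proposition \ref{p1}, the force on this interval has norm at most $C\lambda^{-1/10}+C(E)\lambda^{-1/4}$. By \eqref{I}, the losses are $O(\lambda^{-1/2})$. We choose $\lambda_*(E)$ so that Lemma \ref{up} applies and these quantities, as well as the length of the interval, are at most $1/K$.

By Lemma \ref{comp}, a subsequence of the solutions converges as $i\to\infty$. The limiting drift vanishes on the last fifth of the interval. So the limit is smooth at the final time, which we relabel as $0$.

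Let this limit evolve with zero drift for time $1/K$. By Step 1, \eqref{site} then holds. Proposition \ref{eng} gives a drift $\bar u$ and a solution $(\bar\rho,\bar c)$ on $[0,2/K]$. Put
\[
F=\theta(t)(-g\varphi\bar\rho e_2+F_0).
\]
Here $F_0$ is a combination of three fixed fields supported in $B_4\setminus B_3$, with coefficients $O(m)$, chosen so that $F$ has zero total force and torque. The cutoff $\theta\in C_c^\infty(0,2/K)$ equals $1$ except very near the endpoints, and in particular whenever $\bar u\ne0$. Lemma \ref{loc} gives $\bar\rho\le C/t$ outside $B_3$. Hence
\begin{equation}\label{F}
\nm{F+g\bar\rho e_2}{L^1_tL^2_x}\le CK^{-1/2}.
\end{equation}

Apply Lemma \ref{div} to $F-\partial_t\bar u$ and subtract $\bar u\otimes\bar u$. This gives $S$ as in Proposition \ref{flex}, and $\nm{S}{L^1}\le CE/K$ by \eqref{cost}. The energy profile is $E(t)=E+2gW(t)$. By \eqref{gain}, $E(t)\ge E/2$ and $E':=E(2/K)\ge2E$. So Proposition \ref{flex} applies, and we continue $u^i$ by $u_{2^i\lambda}$.

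Apply Lemma \ref{comp} on the union of the two intervals. For the smooth drift $\bar u$, solutions with bounded $\rho$ and $\nabla c$ are unique, by the $L^2$ energy estimate. Thus, along a subsequence, $(\rho^i,c^i)\to(\bar\rho,\bar c)$ in $C([0,2/K];L^2)$. In
\[
f=(\mathcal E[u^i]-\PP F)+\PP(F+g\bar\rho e_2)+g\PP((\rho^i-\bar\rho)e_2),
\]
the first and last terms tend to zero in $L^1_tL^2_x$, and the middle term is bounded by \eqref{F}. The losses in $I_1,I_2$ for $(\bar\rho,\bar c)$ are at most $C/K$, by \eqref{I} and \eqref{cost}. Since $E'$ does not depend on $i$, taking $i$ large proves the claim.

\step{Step 3. Conclusion.} Start from $u_0=\sqrt{E_0}\,b_{\lambda_0}$ with $\lambda_0\ge\lambda_*(E_0)$, and repeat Step 2. The pieces join smoothly, because $u$ is steady near each junction. The parameters satisfy $K_j\ge2^{j/n}K_0$. For large $E_0$, the sum $C\sum_jK_j^{-1/2}$ is less than $\min(\varepsilon,\frac12)$. So the iteration never stops, its total duration $T$ is less than $\varepsilon$, and $\int_0^T\nm{f}{L^2}dt<\varepsilon$. During the $j$th cycle, $\nm{u}{L^2}^2\ge2^{j-2}E_0$. Hence $\nm{u(t)}{L^2}\to\infty$ as $t\uparrow T$, and \eqref{en} gives $\int_0^T\nm{\rho}{L^2}dt=\infty$. Theorem \ref{t2} is proved. $\Box$

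\end{document}
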